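\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\no}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\C}{\mathbf C}\newcommand{\R}{\mathbf R}
\newcommand{\bH}{\mathbf H}\newcommand{\bS}{\mathbf S}\newcommand{\br}{\mathbf r}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\fl}{\mathfrak l}
\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}\newcommand{\z}{\mathfrak z}\newcommand{\fc}{\mathfrak c}
\newcommand{\cP}{\mathcal P}\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}
\newcommand{\dg}{\dot{\g}}\newcommand{\dL}{\dot{\cL}}\newcommand{\dA}{\dot{\cA}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
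\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{Induction for graded Hecke algebras by a count of dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Lusztig's strong induction theorem for graded Hecke algebras, and of his classification of their simple, tempered and square integrable modules.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\bH$ be the graded Hecke algebra attached to a cuspidal local system on a nilpotent orbit of a Levi subgroup of a complex reductive group. The strong induction theorem \cite[2.16]{LIII} identifies an $\bH$-module induced from a parabolic subalgebra with the equivariant homology of an explicit variety $\dA$. It implies an analogue of the induction theorem of \cite[6.2]{KL}, and through this the classification of the simple, tempered and square integrable $\bH$-modules \cite[1.15, 1.21, 1.22]{LIII}. Here all these results are reproved, for an arbitrary cuspidal local system. No result of \cite{LIII} is assumed. What we quote from earlier papers is stated in Section 1, and is also used in \cite{LIII}.

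The proof in \cite{LIII} deforms $\dA$ along the centre of a Levi subalgebra, splits an intersection cohomology complex over the generic part of the deformation, and comes back by passing to a finite field and taking pure parts. It also uses the theorems of Bia{\l}ynicki-Birula and of Quillen and Suslin. The later accounts \cite{AMS}, \cite[Appendix B]{S} build on this proof, and we know of no other.

These steps can all be omitted. The map to be studied is a homogeneous map between graded free modules over a polynomial ring. A decomposition into orbits shows that in each degree its target is no larger than its source. So it is enough to prove injectivity, and for this it is enough to specialize at one point. We take a point where $\bH$ degenerates to a crossed product. There the Weyl group translates of the inducing module have distinct weights, and injectivity follows. In the classification, two inequalities between inner products (3.9) replace Langlands' lemma and the auxiliary root system to which it is applied in \cite{LIII}.

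Several ingredients are borrowed. Lemma 2.3 is the usual argument for a Mackey formula, close to \cite[2.7, 2.8]{LIII}, and Lemma 2.2 is of the same kind as \cite[2.1]{GG}. Localization at a central cocharacter of a Levi subgroup is used in \cite{T} to prove the Alvis--Lusztig induction formula. The separation of translates by their weights in the crossed product occurs in \cite{AMS}. Deducing bijectivity from injectivity and Poincar\'e series is a familiar device in equivariant cohomology; see for instance \cite[5.1.7]{R}. Section 3 keeps the plan of \cite[\S7]{KL} and \cite[\S3]{LIII}. In particular the parabolic subgroup in 3.5 and the estimate 3.6 come from there and from \cite{L1}, and 3.8 is the standard argument for a Langlands quotient (compare \cite{E}).

\section*{Contents}
\noindent 1. Notation and statement of results.

\noindent 2. Proof of the induction theorems 1.9, 1.10.

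\noindent 3. Proof of Theorems 1.7, 1.12, 1.13.

\section{Notation and statement of results}

\no{1.1} We work over $\C$ and denote Lie algebras by gothic letters. Let $G$ be a connected reductive group. If $P$ is a parabolic subgroup, $U_P$ is its unipotent radical, $\bar\p=\p/\Lie U_P$, and $\bar z\in\bar\p$ is the image of $z\in\p$. A nilpotent element is \emph{distinguished} if it lies in no proper Levi subalgebra, that is, if every semisimple element commuting with it is central.

A \emph{triple} means elements $y,h,f$ with $[h,y]=2y$, $[h,f]=-2f$, $[y,f]=h$. If $y$ is nilpotent, $\sigma$ is semisimple and $[\sigma,y]=2ry$, then $y$ belongs to a triple with $[\sigma,h]=0$ and $[\sigma,f]=-2rf$ \cite[2.4]{KL}. We call such a triple \emph{adapted}. It is centralized by the semisimple element $\sigma-rh$.

Let $G\times\C^*$ act on $\g$ by $(g,\lambda)z=\lambda^{-2}\Ad(g)z$. The stabilizer $M(y)=M_G(y)$ of a nilpotent element $y$ has Lie algebra $\{(\sigma,r):[\sigma,y]=2ry\}$. For any triple $y,h,f$,

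(a) $M(y)$ is the semidirect product of a normal unipotent subgroup and the reductive group $M(y,f)=\{(g,\lambda)\in M(y):\Ad(g)f=\lambda^{-2}f\}$.

\no{1.2} Fix a parabolic subgroup $P_0$, a Levi subgroup $L$ of it, a nilpotent $L$-orbit $\cO\subset\fl$, and an irreducible $L$-equivariant local system $\cL$ on $\cO$ which is cuspidal \cite[2.2]{LI}. The dual $\cL^*$ is then also cuspidal, which means:

(a) if $\p_1$ is a proper parabolic subalgebra of $\fl$ with nilradical $\n_1$, and $v\in\p_1$, then $H^*_c((v+\n_1)\cap\cO,\cL^*)=0$.

Let $\h$ be the centre of $\fl$, let $W=N_G(L)/L$, and let $\cP$ be the conjugacy class of $P_0$. By \cite[2.8, 9.2]{L2} and \cite[\S2]{LI}:

(b) The elements of $\cO$ are distinguished in $\fl$. The non-zero weights of $\h$ on $\g$ form a root system with Weyl group $W$. The parabolic subgroups with Levi subgroup $L$ are the $W$-conjugates of $P_0$. The group $N_G(L)$ preserves $\cO$ and the isomorphism class of $\cL$.

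For $P\in\cP$, conjugation transports $\cO$ to an orbit $\cO_P\subset\bar\p$, and the projection $\p_0\to\p_0/[\p_0,\p_0]=\h$ to a map $\psi_P:\p\to\h$. The local system $\cL$ extends to a $G\times\C^*$-equivariant local system, again called $\cL$, on $\tilde\cO=\{(v,P):P\in\cP,\ v\in\cO_P\}$. From (b) we get:

(c) if $P\in\cP$ and a parabolic subgroup $P'$ have a common Levi subgroup, then $P'\in\cP$, and the resulting isomorphism $\bar\p\cong\bar\p'$ matches $(\cO_P,\cL)$ with $(\cO_{P'},\cL)$.

\no{1.3} Let $\alpha_i$ $(i\in I)$ be the simple roots defined by $P_0$ and $s_i\in W$ the simple reflections. Let $c_i\ge2$ be such that $\ad v$, for $v\in\cO$, is nilpotent of order $c_i-1$ on the sum of the root spaces of $\alpha_i$ and $2\alpha_i$. Put $\bS=S(\h^*)[\br]$. The algebra $\bH$ of \cite[6.3]{LI} is the vector space $\C[W]\otimes\bS$, in which both factors are subalgebras, $\br$ is central, and
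\[
s_i\xi-{}^{s_i}\xi\,s_i=c_i\,\frac{\xi-{}^{s_i}\xi}{\alpha_i}\,\br\qquad(\xi\in\h^*).\tag{a}
\]
A finite dimensional $\bH$-module is the direct sum of its generalized eigenspaces for $S(\h^*)$. These are its \emph{weight spaces}, and their eigenvalues $\eta\in\h$ are its \emph{weights}.

\no{1.4} Let $\dg$ be the variety of pairs $(z,P)$ with $P\in\cP$, $z\in\p$, such that $\bar z$ is the sum of a central element and an element $v\in\cO_P$. Let $\dL$ be the inverse image of $\cL$ under $(z,P)\mapsto(v,P)$. Let $\pi:\dg\to\g$ be the projection and $K=\pi_!\dL^*$. For $X\subset\g$ put $\dot X=\pi^{-1}(X)$. For nilpotent $y$ we identify $\pi^{-1}(y)$ with
\[
\cP_y=\{P\in\cP:y\in\p,\ \bar y\in\cO_P\}.
\]
Let $\g_{\rm reg}$ be the set of conjugates of the elements $v+\eta$, where $v\in\cO$ and $\eta\in\h$ has centralizer $\fl$. By \cite[3.2--3.4]{LI}:

(a) Over $\g_{\rm reg}$ the map $\pi$ is a connected principal $W$-covering, on which $\dL^*$ is irreducible. Up to a shift, $K$ is the intersection cohomology extension of $K|_{\g_{\rm reg}}$. It carries an action of $W$ which over $\g_{\rm reg}$ lifts the deck transformations.

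\no{1.5} Let $C\subset G\times\C^*$ be a torus. Its equivariant cohomology ring is $R=\C[\fc]$, with linear forms in degree $2$. For $x\in\fc$, a subscript $x$ denotes the quotient of an $R$-module by the maximal ideal of $x$.

For a $C$-stable subvariety $Y\subset\dg$ we write $H^C(Y)$ for the equivariant homology $H^C_*(Y,\dL)$ of \cite[\S1]{LI}, regraded so that $H^C_k$ has degree $k-2\dim Y$. We write $H(Y)$ if $C=1$, and $H^k_c(Y)$ for $H^k_c(Y,\dL^*)$. Thus the part of degree $k$ of $H(Y)$ is dual to $H_c^{-k}(Y)$, and direct images under closed embeddings have degree $0$.

The algebra $\bS$ acts $R$-linearly on $H^C(Y)$. An element $\xi\in\h^*$ acts by the class $\xi\circ\psi_P\in H^2_{P\times\C^*}=H^2_{G\times\C^*}(\cP)$, and $\br$ acts as the element of $R$ given by the projection $\fc\to\C$. This action commutes with direct images under closed embeddings. If $Y=\dot X$, then $W$ acts on $H^C(Y)$ through $K$. This action is $R$-linear, of degree $0$, and compatible with closed embeddings $X'\subset X$. We use the following facts.

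(a) Let $Y=V\times Y'$, where $V$ is a $C$-module and $\dL$ comes from $Y'$, and let $p:Y\to Y'$ be the projection. Then $p^*$ has degree $-2\dim V$. The direct image under the zero section is $\pm e\,p^*$, where $e(x)=\det(x;V)$ \cite[1.4, 1.10]{LI}.

(b) If $H_c^{\rm odd}(Y)=0$, then $H^C(Y)\cong R\otimes H(Y)$ as graded $R$-modules \cite[7.2]{LI}.

(c) (Localization.) Let $Y^x$ be the fixed point set of the smallest torus $\langle x\rangle$ whose Lie algebra contains $x\in\fc$. If $H_c^{\rm odd}(Y)=0$, then $H^C(Y^x)_x\to H^C(Y)_x$ is bijective \cite[4.4]{LII}.

(d) For nilpotent $y$ we have $H_c^{\rm odd}(\cP_y)=0$. The actions of $W$ and $\bS$ make $H^C(\cP_y)$ an $\bH$-module if $C\subset M(y)$, and similarly with $M(y)^0$ in place of $C$ \cite[8.6, 8.13, 7.5]{LI}.

\no{1.6} Let $y$ be nilpotent and let $x=(\sigma,r)\in\Lie M(y)$ be semisimple. The $\bH$-module
\[
E_{y,\sigma,r}=H^C(\cP_y)_x
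\]
is the same for all tori $C\subset M(y)$ with $x\in\fc$, and also for $M(y)^0$ in place of $C$ \cite[7.5]{LI}. The component group $A(y,\sigma)$ of the centralizer of $x$ in $M(y)$ acts on it by automorphisms. For an irreducible representation $\rho$ of this group put $E_{y,\sigma,r,\rho}=\Hom_{A(y,\sigma)}(\rho,E_{y,\sigma,r})$. If this is non-zero, we call $(y,\sigma,\rho)$ a \emph{parameter} (for $r$). Conjugate parameters give isomorphic modules. Two more results of \cite{LI} are needed, in Section 3 only.

(a) If $r\ne0$ and the $Z_G(\sigma)$-orbit of $y$ is open in $\{z\in\g:[\sigma,z]=2rz\}$, then the non-zero modules $E_{y,\sigma,r,\rho}$ are simple, and are non-isomorphic for non-isomorphic $\rho$ \cite[8.17]{LI}.

(b) If $F$ is a simple $\bH$-module, there are a nilpotent element $y$, an ideal $\cJ$ of finite codimension in $H^*_{M(y)^0}$, and a non-zero $\bH$-linear map $X/\cJ X\to F$, where $X=H_*^{M(y)^0}(\cP_y,\dL)$.

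Statement (b) is obtained in the proof of \cite[8.15]{LI}, before the last step of that proof. That step is faulty, as recorded in \cite[3.42]{LIII}, and we do not use it.

\begin{stm}{Theorem 1.7 {\rm(\cite[1.15]{LIII})}}
Let $r\ne0$.

{\rm(a)} For each parameter, $E_{y,\sigma,r,\rho}$ has exactly one maximal submodule. Denote the quotient by $\bar E_{y,\sigma,r,\rho}$.

{\rm(b)} In this way the $G$-orbits of parameters correspond bijectively to the isomorphism classes of simple $\bH$-modules on which $\br=r$.
\end{stm}

\no{1.8} A pair $(Q,Q^1)$ of a parabolic subgroup and a Levi subgroup of it is \emph{standard} if $P_0\subset Q$ and $L\subset Q^1$. Any pair in which $Q$ contains a member of $\cP$ is conjugate to a standard one. Fix a standard pair and put $\n=\Lie U_Q$. The constructions above apply to $Q^1$, with the same $L,\cO,\cL$. They give a subgroup $W_J\subset W$ generated by some $s_i$ $(i\in J)$, the subalgebra $\bH'=\C[W_J]\otimes\bS$ of $\bH$, and $\bH'$-modules $E'_{y,\sigma,r}$. We identify the analogue of $\cP$ with $\cP^*=\{P\in\cP:P\subset Q\}$.

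Let $y\in\q^1$ be nilpotent. The analogue of $\cP_y$ is $\cP^*_y=\cP_y\cap\cP^*$. For $(\sigma,r)\in\Lie M_{Q^1}(y)$ put
\[
\epsilon(\sigma,r)=\det(\ad\sigma-2r;\ \n/[y,\n]).
\]
Let $C$ be a maximal torus of $M_{Q^1}(y)$, so that $\epsilon$ restricts to an element of $R$. Let $y,h,f$ be a triple in $\q^1$ with $C\subset M(y,f)$; it exists by 1.1(a). Put
\[
\z=\ker(\ad f:\n\to\n),\qquad\cA=y+\z,
\]
\[
\cM'=H^C(\cP^*_y),\qquad\cM=H^C(\cP_y),\qquad\cN=H^C(\dA).
\]
Since $\n\subset\Lie U_P$ for $P\in\cP^*$, the part of $\dA$ lying over $\cP^*$ is $\cA\times\cP^*_y$. We have a projection and three closed embeddings:
\[
\cP^*_y\xleftarrow{\ p\ }\cA\times\cP^*_y\xrightarrow{\ \iota\ }\dA,\qquad\qquad
\cP^*_y\xrightarrow{\ j\ }\cP_y\xrightarrow{\ i\ }\dA.
\]

\begin{stm}{Theorem 1.9 {\rm(Strong induction theorem, \cite[2.16]{LIII})}}
The actions of $W$ and $\bS$ make $\cN$ an $\bH$-module. The map $\iota_!p^*:\cM'\to\cN$ is $\bH'$-linear, and the induced map
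\[
\Phi:\bH\otimes_{\bH'}\cM'\to\cN
\]
is an isomorphism.
\end{stm}

\begin{stm}{Theorem 1.10 {\rm(Induction theorem, \cite[1.17, 1.18]{LIII})}}
The map $j_!$ is $\bH'$-linear, and the induced map $\Psi:\bH\otimes_{\bH'}\cM'\to\cM$ becomes an isomorphism when $\epsilon$ is inverted. In particular, $j_!$ induces an isomorphism $\bH\otimes_{\bH'}E'_{y,\sigma,r}\cong E_{y,\sigma,r}$ for each semisimple $(\sigma,r)\in\Lie M_{Q^1}(y)$ with $\epsilon(\sigma,r)\ne0$.
\end{stm}

\no{1.11} Let $\cI$ be the class of simple finite dimensional $\g$-modules $V$ which contain a $\p_0$-stable line and come from a finite covering of $G$. (The last condition is automatic for semisimple $G$.) For each $P\in\cP$, such a $V$ has a unique $\p$-stable line $D_P$. On it $\p$ acts by $\xi_V\circ\psi_P$, where $\xi_V\in\h^*$ does not depend on $P$.

Let $r\ne0$ and let $\tau:\C\to\R$ be an additive map with $\tau(r)\ne0$. For the rest of this section $G$ is semisimple. A finite dimensional $\bH$-module is \emph{$\tau$-tempered} if $\tau(\xi_V(\eta))/\tau(r)\ge0$ for all its weights $\eta$ and all $V\in\cI$. It is \emph{$\tau$-square integrable} if these inequalities are strict whenever $V$ is non-trivial.

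\begin{stm}{Theorem 1.12 {\rm(\cite[1.21]{LIII})}}
For a parameter $(y,\sigma,\rho)$ the following are equivalent, and they imply that $E_{y,\sigma,r,\rho}$ is simple:

{\rm(i)} $E_{y,\sigma,r,\rho}$ is $\tau$-tempered;

{\rm(ii)} $\bar E_{y,\sigma,r,\rho}$ is $\tau$-tempered;

{\rm(iii)} for some adapted triple, $\tau$ vanishes on all eigenvalues of $\ad(\sigma-rh)$.
\end{stm}

\begin{stm}{Theorem 1.13 {\rm(\cite[1.22]{LIII})}}
For a parameter $(y,\sigma,\rho)$ the following are equivalent, and they imply that $E_{y,\sigma,r,\rho}$ is simple:

{\rm(i)} no proper Levi subalgebra of $\g$ contains both $y$ and $\sigma$;

{\rm(ii)} $y$ is distinguished and belongs to a triple with $\sigma=rh$;

{\rm(iii)} $\bar E_{y,\sigma,r,\rho}$ is $\tau$-square integrable;

{\rm(iv)} $E_{y,\sigma,r,\rho}$ is $\tau$-square integrable;

{\rm(v)} $\xi_V(\eta)/r$ is a positive integer for all weights $\eta$ of $E_{y,\sigma,r,\rho}$ and all non-trivial $V\in\cI$.
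\end{stm}

\section{Proof of the induction theorems 1.9, 1.10}

\no{2.1} We keep the notation of 1.8 and put $\delta=\dim\z$. Choose a cocharacter of the centre of $Q^1$ whose weights on $\n$ are positive, and let $t\in\h$ be its differential. Then $Z_G(t)=Q^1$. The element $x_0=(t,0)$ lies in $\fc$, because a central torus lies in every maximal torus.

Let $Y=\pi^{-1}(y+\n)$. For a $Q$-orbit $\Omega\subset\cP$, let $Y_\Omega$ be the part of $Y$ lying over $\Omega$. Call $\Omega$ \emph{good} if its members have Levi subgroups contained in $Q$.

\begin{stm}{Lemma 2.2}
$H^k_c(\dA)\cong H_c^{k+2\dim\n-2\delta}(Y)$ for all $k$.
\end{stm}

Let $\m=[f,\n]$. By the representation theory of $\mathfrak{sl}_2$, the map $(m,v)\mapsto[m,y]+v$ is a linear isomorphism $\m\oplus\z\to\n$. The three spaces are graded by $\ad t$, in positive degrees. The component of degree $d$ of
\[
\Ad(\exp m)(y+v)-y
\]
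is $[m_d,y]+v_d$ plus a polynomial in the components of $m$ and $v$ of degree $<d$. Solving degree by degree, we see that $(m,z)\mapsto\Ad(\exp m)z$ is an isomorphism of varieties $\m\times\cA\to y+\n$. So the action of $\exp\m$ gives an isomorphism $\m\times\dA\to Y$. Under it the equivariant local system $\dL^*$ comes from $\dA$. Finally, $\dim\m=\dim\n-\delta$. \qed

\begin{stm}{Lemma 2.3}
{\rm(a)} If $\Omega$ is not good, then $H^*_c(Y_\Omega)=0$.

{\rm(b)} If $\Omega$ is good, then $H^k_c(Y_\Omega)\cong H_c^{k-2\dim\n}(\cP^*_y)$.

{\rm(c)} There are at most $[W:W_J]$ good orbits.
\end{stm}

The elements of $y+\n$ are nilpotent, so the fibre of $Y$ over $P\in\Omega$ is
\[
Y_P=\{z\in(y+\n)\cap\p:\bar z\in\cO_P\}.
\]
The set $(y+\n)\cap\p$ is empty or is a coset $z_0+(\n\cap\p)$ with $z_0\in\p\cap\q$. Recall that the image $\p_1$ of $\p\cap\q$ in $\bar\p$ is a parabolic subalgebra, whose nilradical $\n_1$ is the image of $\p\cap\n$. We have $\p_1=\bar\p$ exactly when $\Omega$ is good.

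In case (a), $Y_P$ is empty or is the product of an affine space with $(\bar z_0+\n_1)\cap\cO_P$, and $\dL^*$ comes from the second factor. By 1.2(a), $H^*_c(Y_P)=0$. The Leray spectral sequence of $Y_\Omega\to\Omega$ gives (a).

In case (b), put $P^!=(P\cap Q)U_Q$. A Levi subgroup of $P$ contained in $Q$ is also one of $P\cap Q$ and of $P^!$. So $P^!\in\cP^*$ by 1.2(c). Both $\bar\p$ and $\bar\p^!$ are the quotient of $\p\cap\q$ by its nilradical, and this identification matches $(\cO_P,\cL)$ with $(\cO_{P^!},\cL)$. As $P$ varies, we get a $Q$-equivariant map $\theta:\tilde\cO|_\Omega\to\tilde\cO|_{\cP^*}$. We have $\theta^*\cL\cong\cL$, since both sides are $Q$-equivariant and they are isomorphic over one $P$, whose stabilizer $P\cap Q$ is connected.

Now $(y+\n)\cap\p$ is non-empty exactly when $y\in(\p\cap\q)+\n=\p^!$. In that case all its elements have the same image as $y$ in $\bar\p=\bar\p^!$. Hence $Y_P$ is a full coset of $\n\cap\p$ if $P^!\in\cP^*_y$, and is empty otherwise. We obtain maps
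\[
Y_\Omega\longrightarrow\{P\in\Omega:P^!\in\cP^*_y\}\longrightarrow\cP^*_y,
\]
and by the previous paragraph the local system on $Y_\Omega$ comes from the one on $\cP^*_y$. The first map is an affine space bundle of rank $\dim(\n\cap\p)$. The second is a restriction of the bundle $Q/(P\cap Q)\to Q/P^!$, whose fibre is the affine space $U_Q/(U_Q\cap P)$. The two fibre dimensions add up to $\dim\n$, and (b) follows.

For (c), let $P$ lie in a good orbit. Since $P^!$ is $Q$-conjugate to $P_0$, we may conjugate $P$ by $Q$ so that it has $L$ as a Levi subgroup. By 1.2(b), $P$ is then a conjugate of $P_0$ by some $w\in W$. The $Q$-orbit of this conjugate depends only on $W_Jw$. \qed

\begin{stm}{Lemma 2.4}
We have $H_c^{\rm odd}(\dA)=0$. The $R$-modules $\cM',\cM,\cN$ are free of finite rank, and their homogeneous parts satisfy
\[
\dim\cN^k\le[W:W_J]\,\dim(\cM')^{k+2\delta}.
\]
\end{stm}

By 2.3 and 1.5(d), each $H^*_c(Y_\Omega)$ vanishes in odd degrees. The long exact sequences for the finite partition $Y=\bigsqcup Y_\Omega$ therefore give $H^k_c(Y)\cong\bigoplus_\Omega H^k_c(Y_\Omega)$. By 2.2 and 2.3, $H^k_c(\dA)$ is a sum of at most $[W:W_J]$ copies of $H_c^{k-2\delta}(\cP^*_y)$. Now apply 1.5(b). \qed

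\begin{stm}{Lemma 2.5}
Let $y\in\g$ be any nilpotent element and let $(\sigma,r)\in\Lie M(y)$ be semisimple. Put $\cP^\sigma_y=\{P\in\cP_y:\sigma\in\p\}$. Then $E_{y,\sigma,r}=H(\cP^\sigma_y)$. The function $P\mapsto\psi_P(\sigma)$ is locally constant on $\cP^\sigma_y$, and the weight space of $\eta$ is the homology of the part where this function equals $\eta$.
\end{stm}

Compute with the torus $\langle x\rangle$, where $x=(\sigma,r)$. Its fixed point set is $\cP^\sigma_y$, so the first assertion is 1.5(c). The function is a morphism from the projective variety $\{P\in\cP:\sigma\in\p\}$ to $\h$, so it is locally constant. On a connected component of $\cP^\sigma_y$, the class of $\xi\in\h^*$ is the sum of a linear form on $\Lie\langle x\rangle$ and an ordinary cohomology class of degree $2$. Restricting to a point $P$ shows that the linear form takes the value $\xi(\psi_P(\sigma))$ at $x$. The ordinary class acts nilpotently. \qed

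\medskip
The identification in 2.5 commutes with $A(y,\sigma)$. For $y,\sigma\in\q^1$ it turns $j_!:E'_{y,\sigma,r}\to E_{y,\sigma,r}$ into the direct image under $\cP^\sigma_y\cap\cP^*\subset\cP^\sigma_y$.

\begin{stm}{Lemma 2.6}
The map $j_!:\cM'\to\cM$ is $\bH'$-linear.
\end{stm}

It is $\bS$-linear, so we consider a simple reflection $s\in W_J$. Factor $\pi$ as
\[
\dg\xrightarrow{\ \pi_1\ }G\times^Q\q\xrightarrow{\ \pi_2\ }\g.
\]
The restriction to $\q$ of the $G$-equivariant complex $\pi_{1!}\dL^*$ is the inverse image of the analogue of $K$ on $\q^1$. Hence $W_J$ acts on $\pi_{1!}\dL^*$, and this gives a second action of $W_J$ on $K$. The map $j_!$ is equivariant for the second action, being transposed to the restriction of $\pi_{1!}\dL^*$ from $\pi_2^{-1}(y)$ to the point $(1,y)$.

Over $\g_{\rm reg}$ the two actions of $s$ lift the same deck transformation. By 1.4(a) they differ by a scalar, first there and then on all of $\g$. So $j_!s=\kappa sj_!$ with $\kappa\in\C$. The relation 1.3(a) holds on both $\cM'$ and $\cM$, whence $(\kappa-1)\br j_!=0$. Now $\cM$ is free, and $\br\ne0$ in $R$ because $(h,1)\in\Lie M_{Q^1}(y)$ and $C$ is maximal. Hence $(\kappa-1)j_!=0$, that is, $j_!s=sj_!$. \qed

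\begin{stm}{Lemma 2.7}
The specialization $\Psi_{x_0}:\bH\otimes_{\bH'}E'_{y,t,0}\to E_{y,t,0}$ is injective.
\end{stm}

The connected components of $\{P\in\cP:t\in\p\}$ are the orbits of $Z_G(t)=Q^1$ on this variety. One of them is $\cP^*$, and on it $\psi_P(t)=t$. By 2.5, $j_!$ maps $E'_{y,t,0}$ injectively to a subspace $F$ of the weight space of $t$.

On $E_{y,t,0}$ we have $\br=0$. So by 1.3(a), $wF$ lies in the weight space of $wt$, for every $w\in W$. The stabilizer of $t$ in $W$ is $N_{Q^1}(L)/L=W_J$. Hence the sum of the spaces $wF$, for $w\in W/W_J$, is direct. As $\bH\otimes_{\bH'}E'_{y,t,0}=\C[W]\otimes_{\C[W_J]}E'_{y,t,0}$, the lemma follows. \qed

\no{2.8. Proof of Theorem 1.9} The element $t$ has no zero weight on $\z$. So $\dA$ and $\cP_y$ have the same fixed points under $\langle x_0\rangle$, and by 1.5(c) the map $i_!:\cM\to\cN$ is bijective at $x_0$. Both modules are free, so $\det i_!\ne0$. Thus

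(a) $i_!$ is injective and has torsion cokernel.

\noindent The map $i_!$ commutes with $W$ and $\bS$. The defining relations of $\bH$ therefore hold on its image. They are $R$-linear and $\cN$ is torsion free, so they hold on $\cN$.

The $C$-modules $\z$ and $\n/[y,\n]$ are isomorphic, and $ij$ is the composite of $\iota$ with the zero section of $p$. By 1.5(a),
\[
i_!j_!=\pm\epsilon\,\iota_!p^*.
\]
Also $\epsilon(x_0)=\det(\ad t;\z)\ne0$. By 2.6, and because $\cN$ is torsion free, $\iota_!p^*$ is $\bH'$-linear. So $\Phi$ is defined, and
\[
i_!\Psi=\pm\epsilon\,\Phi.\tag{b}
\]
By (b) and 2.7, $\Phi_{x_0}$ is injective. The source $\C[W]\otimes_{\C[W_J]}\cM'$ and the target $\cN$ of $\Phi$ are free, so $\Phi$ has a non-zero minor of full size and is injective.

For each $k$, then, $\Phi$ embeds the space $\C[W]\otimes_{\C[W_J]}(\cM')^{k+2\delta}$, of finite dimension $[W:W_J]\dim(\cM')^{k+2\delta}$, into $\cN^k$. By 2.4 this embedding is onto. \qed

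\no{2.9. Proof of Theorem 1.10} After $\epsilon$ is inverted, $i_!\Psi$ is bijective by 2.8(b) and 1.9, while $i_!$ remains injective by 2.8(a). So $\Psi$ becomes bijective. For the last assertion, choose $C$ with $(\sigma,r)\in\fc$ and specialize. \qed

\section{Proof of Theorems 1.7, 1.12, 1.13}

Let $h_0\in\fl$ be the middle element of a fixed triple in $\fl$ through a point of $\cO$.

\begin{stm}{Lemma 3.1}
In the setting of 2.5, let $P\in\cP^\sigma_y$. There is $g\in G$ with $gPg^{-1}=P_0$ and $\Ad(g)\sigma=\psi_P(\sigma)+rh_0$.
\end{stm}

We may suppose that $P=P_0$ and $\sigma\in\fl$. The component $\bar y\in\cO$ of $y$ in $\fl$ satisfies $[\sigma,\bar y]=2r\bar y$. After conjugation by $L$, it has an adapted triple with middle element $h_0$. Then $\sigma-rh_0$ is semisimple and commutes with the distinguished element $\bar y$, so it lies in $\h$. It equals $\psi_P(\sigma)$ because $\psi_P(h_0)=0$. \qed

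\begin{stm}{Lemma 3.2}
Suppose that $E_{y,\sigma,r}\ne0$. Let $Q$ be any parabolic subgroup and $Q^1$ a Levi subgroup of it with $y\in\q^1$. Then $(Q,Q^1)$ is conjugate to a standard pair.
\end{stm}

Choose $t$ in the centre of $\q^1$ with $Z_G(t)=Q^1$. By 1.5(b),(d), $E_{y,t,0}$ has the same dimension as $E_{y,\sigma,r}$. So by 2.5 there is some $P\in\cP^t_y$. By 3.1, a Levi subgroup of $P$ centralizes $t$, and hence lies in $Q^1$. By 1.2(c), $Q$ contains the member $(P\cap Q)U_Q$ of $\cP$. \qed

\no{3.3} From now on $r\ne0$. We fix $\tau$ as in 1.11 (for Theorem 1.7 any choice will do), and rescale it so that $\tau(r)=1$.

For a torus $T$, the $\mathbf Q$-linear map $\tau$ induces a map $v\mapsto v^\tau$ from $\Lie T=X_*(T)\otimes\C$ to its real form $X_*(T)\otimes\R$. This is functorial in $T$. So it defines $v^\tau\in\g$ for every semisimple $v\in\g$, and whatever centralizes $v$ centralizes $v^\tau$. In a representation of a finite covering of $G$, the element $v^\tau$ acts as $\tau(a)$ on the $a$-eigenspace of $v$.

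Let $(y,\sigma,\rho)$ be a parameter. Choose an adapted triple and put
\[
\nu=(\sigma-rh)^\tau=\sigma^\tau-h.
\]
This element has real eigenvalues and commutes with $y,h,f,\sigma$. We abbreviate $E_{y,\sigma,r}$, $E_{y,\sigma,r,\rho}$, $\bar E_{y,\sigma,r,\rho}$ to $E$, $E_\rho$, $\bar E_\rho$, and similarly for a Levi subgroup.

\begin{stm}{Lemma 3.4}
Let $(Q,Q^1)$ be a standard pair with $y,h,f,\sigma\in\q^1$. If the eigenvalues of $\ad\nu$ on $\n$ are $\le0$, then $j_!$ induces an isomorphism $\bH\otimes_{\bH'}E'\cong E$.
\end{stm}

On $\n/[y,\n]\cong\ker(\ad f|_\n)$ the eigenvalues of $h$ are $\le0$, and hence so are those of $\sigma^\tau=\nu+h$. Since $\tau(2r)=2$, the number $2r$ is not an eigenvalue of $\sigma$ there. So $\epsilon(\sigma,r)\ne0$, and 1.10 applies. \qed

\no{3.5} Until the end of 3.11, $Q$ is the parabolic subgroup whose Lie algebra is the sum of the eigenspaces of $\ad\nu$ with eigenvalue $\le0$, and $Q^1=Z_G(\nu)$. Then $y,h,f,\sigma\in\q^1$. By 3.2 we may conjugate the parameter and the triple so that $(Q,Q^1)$ is standard, and we always do so. Then $\nu$ lies in the real form $\h_\R$ of $\h$.

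The trace form of a faithful representation of $G$ gives an inner product $(\ ,\ )$ on $\h_\R$ and on its dual. Call $\xi\in\h_\R^*$ \emph{dominant} if $(\xi,\alpha_i)\ge0$ for all $i$. Its \emph{type} is then the parabolic subgroup containing $P_0$ which corresponds to $\{i:(\xi,\alpha_i)=0\}$. For example, $-(\nu,\cdot)$ is dominant of type $Q$.

By highest weight theory, $\xi_V$ is dominant for $V\in\cI$, and its type is the stabilizer of $D_{P_0}$. Moreover every rational dominant element has a positive multiple of the form $\xi_V$. The dominant elements of a given type form a relatively open rational cone. Hence

(a) every dominant element is a positive linear combination of elements $\xi_V$ of the same type.

\begin{stm}{Lemma 3.6}
Let $P\in\cP^\sigma_y$, $\eta=\psi_P(\sigma)$, and let $\xi$ be dominant. Then $\xi(\eta^\tau)\ge\xi(\nu)$. If $\xi$ has type $Q$, equality holds if and only if $P\subset Q$.
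\end{stm}

By 3.5(a) we may take $\xi=\xi_V$. The module $V$ is generated from $D_{P_0}$ by the nilradical opposite to that of $\p_0$, on which $\ad\nu\ge0$. So $\xi(\nu)$ is the least eigenvalue of $\nu$ on $V$. If $\xi$ has type $Q$, then $V$ is already generated from $D_{P_0}$ by the nilradical opposite to $\n$, on which $\ad\nu>0$. In that case the eigenspace of $\xi(\nu)$ is $D_{P_0}$.

Let $0\ne v\in D_P$. Then $yv=0$ and $(\nu+h)v=\sigma^\tau v=\xi(\eta^\tau)v$. The operators $\nu$ and $h$ are simultaneously diagonalizable on $\ker y\subset V$, and the eigenvalues of $h$ there are $\ge0$. This gives the inequality, and shows that equality forces $\nu v=\xi(\nu)v$.

Let $\xi$ have type $Q$. If equality holds, then $D_P=D_{P_0}$, so $P\subset Q$. Conversely, if $P\subset Q$, then $D_P=D_{P_0}$. This line is killed by $h\in[\q,\q]$, so equality holds. \qed

\medskip
For a finite dimensional $\bH$-module $F$, let $F^\nu$ be the sum of the weight spaces whose weight $\eta$ satisfies $(\nu,\eta^\tau)=(\nu,\nu)$.

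\begin{stm}{Lemma 3.7}
{\rm(a)} The group $A(y,\sigma)$ is the same for $Q^1$ as for $G$.

{\rm(b)} The $Z_{Q^1}(\sigma)$-orbit of $y$ is open in $\{z\in\q^1:[\sigma,z]=2rz\}$.

{\rm(c)} The $\bH'$-module $E'_\rho$ is simple. The map $j_!$ identifies it with $(E_\rho)^\nu$, and its image generates $E_\rho$.
\end{stm}

The element $x=(\sigma,r)$ lies in $\Lie M(y,f)$. By 1.1(a), its centralizer in $M(y)$ is the semidirect product of a unipotent group and its centralizer in $M(y,f)$. The latter fixes $\sigma$ and $h$, hence $\nu$, so it is the same for $Q^1$ as for $G$. This proves (a).

Write $\q^1_a$ for the $a$-eigenspace of $\ad\sigma$ on $\q^1$. On $\q^1$ we have $\ad h=\ad\sigma^\tau$, so $h$ acts as $2$ on $\q^1_{2r}$. Hence $\q^1_{2r}\subset[y,\q^1]$, and so $\q^1_{2r}=[y,\q^1_0]$. This proves (b).

By 3.6 with $\xi=-(\nu,\cdot)$, the subset $\cP^\sigma_y\cap\cP^*$ of $\cP^\sigma_y$ is defined by the equation $(\nu,\psi_P(\sigma)^\tau)=(\nu,\nu)$. So by 2.5, $j_!$ identifies $E'$ with $E^\nu$. By 3.4 its image generates $E$. Since $j_!$ commutes with $A(y,\sigma)$, both statements pass to the multiplicity spaces of $\rho$. In particular $E'_\rho\ne0$. It is simple by (b) and 1.6(a), applied to $Q^1$. \qed

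\no{3.8. Proof of Theorem 1.7(a)} By 3.7(c), a submodule $F\subset E_\rho$ is proper exactly when $F^\nu=0$, that is, when $F$ lies in the sum of the remaining weight spaces. So the sum of all proper submodules is proper. This also shows that
\[
(\bar E_\rho)^\nu\cong E'_\rho\ne0\quad\text{as $\bH'$-modules.}\tag{a}
\]

\no{3.9. Proof of injectivity in Theorem 1.7(b)} Let $(y_1,\sigma_1,\rho_1)$ be a second parameter, placed as in 3.5, with element $\nu_1$ in place of $\nu$. Suppose that its simple module is isomorphic to $\bar E_\rho$. By 3.8(a), this module has a weight $\eta$ with $(\nu,\eta^\tau)=(\nu,\nu)$. Apply 2.5 and 3.6 to the second parameter, with $\xi=-(\nu,\cdot)$. This gives the first of the inequalities
\[
(\nu,\nu)\le(\nu,\nu_1),\qquad(\nu_1,\nu_1)\le(\nu,\nu_1),
\]
and the second follows by symmetry. Adding them, we get $(\nu-\nu_1,\nu-\nu_1)\le0$. So $\nu=\nu_1$, and the two parameters have the same pair $(Q,Q^1)$.

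By 3.8(a), the $\bH'$-modules $E'_{y,\sigma,r,\rho}$ and $E'_{y_1,\sigma_1,r,\rho_1}$ are isomorphic. They have a common weight, so $\sigma$ and $\sigma_1$ are $Q^1$-conjugate, by 2.5 and 3.1 applied to $Q^1$. We may thus assume that $\sigma=\sigma_1$. A vector space has at most one open orbit, so by 3.7(b) we may also assume that $y=y_1$. Then $\rho\cong\rho_1$ by 3.7(a) and 1.6(a).

\no{3.10. Proof of surjectivity in Theorem 1.7(b)} Let $F$ be a simple module on which $\br=r$, and take $y,\cJ,X$ as in 1.6(b). Then $\Hom_\bH(X/\cJ X,F)$ is a non-zero module over the finite dimensional commutative algebra $H^*_{M(y)^0}/\cJ$. So it has a non-zero element killed by a maximal ideal. The maximal ideals of $H^*_{M(y)^0}$ are given by evaluation at the semisimple elements $(\sigma,r')$ of $\Lie M(y)$ \cite[1.11]{LI}. We thus have a non-zero map $E_{y,\sigma,r'}\to F$, and necessarily $r'=r$. It is non-zero on some summand $E_{y,\sigma,r,\rho}$, and then $F\cong\bar E_{y,\sigma,r,\rho}$. \qed

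\no{3.11. Proof of Theorem 1.12} As $G$ is semisimple, (iii) says that $\nu=0$ for some adapted triple. In that case $Q=G$, so $E_\rho$ is simple by 3.7(c), and it is $\tau$-tempered by 2.5 and 3.6. Thus (iii) implies (i), which clearly implies (ii).

Assume (ii), and take any adapted triple. By 3.8(a), $\bar E_\rho$ has a weight $\eta$ with $(\nu,\eta^\tau)=(\nu,\nu)$. By (ii) and 3.5(a), $-(\nu,\eta^\tau)\ge0$. Hence

(a) $\nu=0$ for every adapted triple,

\noindent and (iii) holds. \qed

\no{3.12. Proof of Theorem 1.13} Assume (i) and choose an adapted triple. The centralizer of $\sigma-rh$ is a Levi subalgebra containing $y$ and $\sigma$, so $\sigma=rh$. If $y$ were not distinguished, a non-zero semisimple element would centralize the triple, and its centralizer would contradict (i). So (ii) holds.

Assume (ii). Let $P\in\cP^\sigma_y$ and let $V\in\cI$ be non-trivial. The line $D_P$ is killed by $y$, so $h$ acts on it by an integer $\xi_V(\psi_P(\sigma))/r\ge0$. If this integer were $0$, the triple would kill $D_P$. It would then lie in a proper parabolic subalgebra, and hence in a Levi subalgebra of it. This is impossible as $y$ is distinguished. By 2.5, (v) holds.

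Clearly (v) implies (iv), and (iv) implies (iii).

Assume (iii). Then $\bar E_\rho$ is $\tau$-tempered, so $E_\rho$ is simple by 1.12. Suppose that (i) fails, so that $y,\sigma\in\q^1$ for a Levi subgroup $Q^1$ of some parabolic subgroup $Q\ne G$. By 3.2 we may take $(Q,Q^1)$ to be standard. Choose an adapted triple in $\q^1$. By 3.11(a) we have $\nu=0$, that is, $\sigma^\tau=h$. By 3.4, $j_!(E')$ generates $E$, so it has non-zero image in the quotient $\bar E_\rho$ of $E$. By 2.5, $\bar E_\rho$ therefore has a weight $\eta=\psi_P(\sigma)$ with $P\subset Q$.

Choose $V\in\cI$ with $\xi_V$ of type $Q$; it is non-trivial. The line $D_P$ is $\q$-stable, so it is killed by $\sigma^\tau=h\in[\q,\q]$. Hence $\tau(\xi_V(\eta))=0$, which contradicts (iii). So (iii) implies (i). \qed

\end{document}
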